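\documentclass{amsart}
\title[Triply periodic zero mean curvature surfaces]{%
  The genus of triply periodic zero mean curvature surfaces
  of mixed type in Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
 \newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vv}{\boldsymbol{v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
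\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{abstract}
 We determine the genera of the embedded triply periodic real analytic
 zero mean curvature surfaces of mixed type in Lorentz-Minkowski
 3-space: they are exactly the odd integers greater than one.
 The surfaces of genus three are classified by the sets of four points
 in the hyperbolic plane, and every such set gives an embedded surface.
 Each flat Lorentzian 3-torus contains closed orientable embedded
 examples of all large odd genera, and of no even genus.
\end{abstract}
\maketitle

\section*{Introduction}
Zero mean curvature surfaces in Lorentz-Minkowski 3-space
$(\R^3_1;t,x,y)$ can contain both space-like and time-like points, and
are then said to be of mixed type. Examples go back to Kobayashi
\cite{K} and Gu \cite{G}. Many of them arise by continuing a maximal
surface analytically past its fold singularities
(cf.\ \cite{Kl}, \cite{FKKRSUYY2}, \cite{FKKRUY1} and \cite{FKKRUY2}).

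We know of only two triply periodic families in the literature.
Fujimori, Rossman, Umehara, Yamada and Yang \cite{FRUYY} constructed a
one-parameter family of Schwarz D-type, and proved that its members are
embedded of genus three. Fujimori \cite{F} found a one-parameter family
of Schwarz H-type. He left its embeddedness open, and named two further
goals: surfaces of more complicated topology, and the study of the
moduli space. For minimal surfaces in Euclidean 3-space, Meeks \cite{M}
gave a five-parameter family of genus three, which does not contain all
examples of that genus. Traizet \cite{T} showed that every flat 3-torus
contains embedded minimal surfaces of each genus at least five.

The Lorentzian situation turns out to be more rigid. We prove the
following for real analytic embedded surfaces of mixed type.
\begin{itemize}
 \item The genus of a triply periodic surface, taken modulo \emph{all}
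  of its orientation-preserving translations, can be any odd integer
  greater than one, and nothing else (Theorem~\ref{thm:genus}).
 \item Up to similarity, the surfaces of genus three correspond
  bijectively to the congruence classes of four-point subsets of the
  hyperbolic plane (Theorem~\ref{thm:three}). In particular, Fujimori's
  surfaces are embedded.
 \item Every flat Lorentzian 3-torus contains closed orientable surfaces
  of all sufficiently large odd genera, and none of even genus. If the
  torus is irrational, every odd genus greater than one occurs
  (Theorem~\ref{thm:tori}).
\end{itemize}
We do not classify the surfaces of genus at least five, and we do not
know whether every rational torus contains one of genus three.

The method comes from the work of Fujimori, Kawakami, Kokubu, Rossman,
Umehara and Yamada \cite{FKKRUY1} on Jorge-Meeks type maximal surfaces.
They used the variable $u=(r+r^{-1})/2$ and Chebyshev polynomials to
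pass the fold $u=1$, and then proved embeddedness by examining level
curves. We apply both steps to an arbitrary periodic fold. The extension
meets a second fold at $u=-1$, as was seen for the examples in
\cite{FRUYY} and \cite{F}. We show that it always continues into a
translate of the original maximal surface with the opposite orientation.
This forces the genus to be odd, and it also tells us how to build
surfaces of higher genus.

\section{Preliminaries}\label{sec:prelim}

The space $\R^3_1$ has signature $(-++)$. All surfaces are real
analytic. A \emph{ZMC surface} is a connected surface whose mean
curvature vanishes at all space-like and time-like points. Near a
light-like point, a ZMC surface of mixed type is a graph $t=\psi(x,y)$
with
\begin{equation}\label{eq:zmc}
 (1-\psi_y^2)\psi_{xx}+2\psi_x\psi_y\psi_{xy}+(1-\psi_x^2)\psi_{yy}=0.
\end{equation}
The space-like points are those where $B:=1-\psi_x^2-\psi_y^2$ is
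positive. A light-like point is \emph{degenerate} if $\nabla B$ vanishes
there. A null curve $\gamma$ is \emph{non-degenerate} if $\gamma'$ and
$\gamma''$ are linearly independent. Such a curve can be parametrized so
that
\begin{equation}\label{eq:gamma}
 \gamma'(\theta)=\rho(\theta)\ve(\theta),\qquad
 \ve(\theta):=(1,\cos\theta,\sin\theta),
\end{equation}
where $\rho$ has no zeros and may be of either sign.

\begin{fact}[\cite{G}, \cite{Kl}; see {\cite[Section 2]{FKKRSUYY2}}]
\label{fact:fold}
 Near a non-degenerate light-like point of a ZMC surface, the light-like
 points form a real analytic non-degenerate null curve $\gamma$. For
 small $\alpha>0$, the time-like and space-like sides of $\gamma$ are
 parametrized by
 $\frac12\bigl(\gamma(\theta+\alpha)+\gamma(\theta-\alpha)\bigr)$ and
 $\Re\gamma(\theta+\imag\alpha)$, respectively.
\end{fact}

\begin{fact}[\cite{Kl}; see also \cite{UY2}]\label{fact:line}
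 A degenerate light-like point of a ZMC surface is an interior point of
 a light-like line segment which lies in the surface and consists of
 light-like points.
\end{fact}

Let $\Sigma\subset\R^3_1$ be a properly embedded ZMC surface of mixed
type. It is closed and is locally the zero set of an analytic function,
so the identity theorem gives the following.
\begin{enumerate}
 \item[$(*)$] If a real analytic map from a connected manifold to
  $\R^3_1$ sends a non-empty open set into $\Sigma$, then its whole
  image lies in $\Sigma$.
\end{enumerate}
In particular, two such surfaces with a common open piece coincide.

The surface $\Sigma$ has two sides. Let $\Gamma_\Sigma$ be the group of
translations preserving $\Sigma$ and each side, or equivalently,
$\Sigma$ and its orientation. This closed group is discrete. Otherwise
$\Sigma$ would be a cylinder, its space-like part would be planar, and
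$\Sigma$ would be a space-like plane.

\begin{definition}
 We call $\Sigma$ \emph{triply periodic} if $\Gamma_\Sigma$ is a
 lattice, that is, has rank three. The genus of $\Sigma/\Gamma_\Sigma$
 is then called the \emph{genus of $\Sigma$}.
\end{definition}

We next describe the space-like parts by Weierstrass data
(cf.\ \cite{K}, \cite{UY}).

\begin{definition}
 Let $\Omega$ be a compact connected Riemann surface with non-empty
 boundary. A function $g$ and a $1$-form $\omega$, both holomorphic up
 to the boundary, are called \emph{fold data} if
 \begin{enumerate}
  \item $|g|<1$ in the interior and $|g|=1$ on $\partial\Omega$,
  \item $\omega$ has no zeros,
  \item $g\omega$ is real along $\partial\Omega$.
 \end{enumerate}
\end{definition}

Fold data define a multi-valued map
\begin{equation}\label{eq:f}
 f=\Re\int\Phi,\qquad \Phi:=\bigl(2g,\,1+g^2,\,\imag(1-g^2)\bigr)\omega,
\end{equation}
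which is a maximal immersion in the interior. Its normal direction is
$(1+|g|^2,2\Re g,2\Im g)$. Thus $g$ is the Gauss map, with values in the
Poincar\'e disk $D$. The vectors $\Re\oint\Phi$ are called the
\emph{periods} of $f$.

By (1), $dg$ has no zeros on a boundary circle $c$, and $\arg g$
increases in the direction of the boundary orientation. Let $k(c)\ge1$
be the degree of $g$ on $c$, so that $\deg g=\sum_ck(c)$. Near $c$ we
use $g=re^{\imag\theta}$ as a local coordinate. By (2) and (3),
\begin{equation}\label{eq:collar}
 f=\Re\gamma(\theta-\imag\log r),
\end{equation}
where $\gamma$ is as in \eqref{eq:gamma} and $\rho$ has period
$2\pi k(c)$.

\begin{lemma}\label{lem:euler}
 For any fold data, $\chi(\Omega)=-\deg g$, and the periods span
 $\R^3_1$.
\end{lemma}
\begin{proof}
 The form $g\omega$ extends by reflection to the double of $\Omega$,
 where it has $2\deg g$ zeros. Hence $2\deg g=-2\chi(\Omega)$.

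 If a linear function $\ell$ annihilates all periods, then $\ell\circ f$
 is a single-valued harmonic function. Its normal derivative vanishes,
 because $\Phi$ is real along $\partial\Omega$. So $\ell(\Phi)=0$. Since
 $g$ is not constant, $\ell=0$.
\end{proof}

\section{Analytic extension across periodic folds}\label{sec:ext}

Let $\gamma\colon\R\to\R^3_1$ be as in \eqref{eq:gamma}, with $\rho$
real analytic and $2\pi$-periodic. We call
\[
 \vp:=\gamma(\theta+2\pi)-\gamma(\theta)
     =\int_0^{2\pi}\rho(\theta)\ve(\theta)\,d\theta
\]
the \emph{pitch} of $\gamma$. It is a time-like vector. Write
$\gamma(\theta)=\frac{\theta}{2\pi}\vp+\sum_{n\in\Z}c_ne^{\imag n\theta}$,
and set
\begin{equation}\label{eq:X}
 X(u,\theta):=\frac{\theta}{2\pi}\vp
   +\sum_{n\in\Z}c_nT_{|n|}(u)e^{\imag n\theta},
\end{equation}
where $T_n$ is the Chebyshev polynomial, $T_n(\cos\alpha)=\cos n\alpha$.
The $c_n$ decay exponentially, so $X$ is real analytic for
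$|u|<1+\epsilon$ with some $\epsilon>0$. Using
$T_n((r+r^{-1})/2)=(r^n+r^{-n})/2$ and $T_n(-u)=(-1)^nT_n(u)$, we get
\begin{align}
 X\bigl((r+r^{-1})/2,\theta\bigr)&=\Re\gamma(\theta-\imag\log r),
   \label{eq:X1}\\
 X(\cos\alpha,\theta)&=
   \tfrac12\bigl(\gamma(\theta+\alpha)+\gamma(\theta-\alpha)\bigr),
   \label{eq:X2}\\
 X(-u,\theta+\pi)&=X(u,\theta)+\vp/2. \label{eq:X3}
\end{align}

\begin{proposition}\label{prop:imm}
 For small $\epsilon$, the map $X$ is a ZMC immersion. It is time-like
 for $|u|<1$ and space-like for $|u|>1$.
\end{proposition}
\begin{proof}
 For $0<\alpha<\pi$, the null vectors $\ve(\theta\pm\alpha)$ are
 linearly independent. So \eqref{eq:X2} is a time-like immersion, and
 its mean curvature vanishes because it is a sum of two null curves.
 At $u=1$ we have $X_\theta=\gamma'$ and $X_u=-\gamma''$, which are
 linearly independent. The case $u=-1$ follows from \eqref{eq:X3}.
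 The vector $(u,\cos\theta,\sin\theta)$ is normal to $X$ for $|u|<1$,
 and hence for all $u$. It is time-like for $|u|>1$, where $X$ is
 maximal by \eqref{eq:X1} and \eqref{eq:X3}.
\end{proof}

We call $X([-1,1]\times\R)$ the \emph{column} of $\gamma$. It consists
of the midpoints of the chords of $\gamma$ which span at most one
period. It is bounded by $\gamma$ and $\gamma+\vp/2$. These two curves
have the same pitch, which we also call the pitch of the column.

Columns allow us to close up a maximal surface.

\begin{proposition}\label{prop:close}
 Let $(\Omega,g,\omega)$ be fold data with $k(c)=1$ for every boundary
 circle $c$. Suppose that the periods form a lattice $\Gamma$, and that
 the pitches of all boundary circles are congruent modulo $2\Gamma$.
 Then $f$ extends to a ZMC immersion of mixed type
 \[
  \tilde f\colon M\to\R^3_1/\Gamma,
 \]
 where $M$ is a closed orientable surface of genus $1+\deg g$.
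\end{proposition}
\begin{proof}
 Let $\Omega'$ be a second copy of $\Omega$. Set $\tilde f=f$ on
 $\Omega$ and $\tilde f=f+\vp/2$ on $\Omega'$, where $\vp$ is any one of
 the pitches. For each $c$, take the annulus
 $\{|u|<1+\epsilon\}\times\R/2\pi\Z$ with the map $\tilde f=X$. This map
 is well defined modulo $\Gamma$, since the pitch of $c$ is its period.

 Identify the part $u\ge1$ of the annulus with a collar of $c$ in
 $\Omega$ by $g=re^{\imag\theta}$ and $u=(r+r^{-1})/2$. Identify the
 part $u\le-1$ with a collar of $c$ in $\Omega'$ by
 $g=re^{\imag(\theta-\pi)}$ and $-u=(r+r^{-1})/2$. The maps agree by
 \eqref{eq:collar}, \eqref{eq:X1} and \eqref{eq:X3}. With $(u,\theta)$
 as coordinates on the annuli, we obtain an analytic immersion of a
 closed surface $M$.

 The two identifications differ by a rotation, so $M$ is homeomorphic to
 the double of $\Omega$. Lemma~\ref{lem:euler} gives its genus.
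\end{proof}

If $\tilde f$ is injective, let $\Sigma\subset\R^3_1$ be the preimage of
$\tilde f(M)$. It is connected, because every element of $\Gamma$ is a
period. Hence $\Sigma$ is a properly embedded triply periodic ZMC
surface with $\Gamma\subset\Gamma_\Sigma$ and $\Sigma/\Gamma=M$.

\section{Embeddedness of $\tilde f$}\label{sec:emb}

\subsection{Level curves of a column}
Let $\Pi\colon\R^3_1\to\R^3_1/\R\vp$ be the projection along the pitch.

\begin{proposition}\label{prop:column}
 The curve $\Pi\circ\gamma$ bounds a strictly convex disk $K$. The map
 $X$ is a proper embedding of $[-1,1]\times\R$, and $\Pi\circ X$ sends
 $\{|u|<1\}$ into the interior of $K$. Along $u=1$, the map $\Pi\circ X$
 is a local diffeomorphism which sends the side $u>1$ to the outside of
 $K$.
\end{proposition}
\begin{proof}
 Choose Lorentz coordinates in which $\vp=(L,0,0)$ with $L>0$, and
 identify the $xy$-plane with $\C$. Parametrized by $t$, the curve is
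 $(t,\sigma(t))$, where $\sigma$ has period $L$ and
 $\sigma'=e^{\imag\vartheta}$. The tangent direction of $\gamma$ runs
 once around the light cone in each period. So, after a reflection, we
 have $\vartheta'>0$ and $\vartheta(t+L)=\vartheta(t)+2\pi$. Thus
 $\sigma$ is a strictly convex closed curve.

 The level curve of the column at height $t=h$ is
 \[
  \lambda\mapsto\tfrac12\bigl(\sigma(h+\lambda)+\sigma(h-\lambda)\bigr)
  \qquad(0\le\lambda\le L/2).
 \]
 For $0<\lambda<L/2$ it lies in the interior of $K$, and its velocity is
 \[
  \imag\sin\frac{\vartheta_+-\vartheta_-}{2}\,
  e^{\imag(\vartheta_++\vartheta_-)/2},\qquad
  \vartheta_\pm:=\vartheta(h\pm\lambda).
 \]
 Put $\vartheta_0=\vartheta(h)$ and $\vartheta_1=\vartheta(h+L/2)$. Then
 $\vartheta_1-2\pi<\vartheta_-<\vartheta_0<\vartheta_+<\vartheta_1$.
 Hence the sine is positive, and $(\vartheta_++\vartheta_-)/2$ stays in
 an open interval of length $\pi$. The velocity therefore stays in an
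 open half-plane, and the level curve is injective. This proves that $X$
 is injective. It is proper because $X(u,\theta+2\pi)=X(u,\theta)+\vp$.

 The last assertion follows from $X_\theta=\gamma'$ and $X_u=-\gamma''$
 at $u=1$.
\end{proof}

\begin{corollary}\label{cor:stab}
 The translations preserving a column are the multiples of $\vp/2$.
 Those which also preserve its orientation are the multiples of $\vp$.
\end{corollary}
\begin{proof}
 By \eqref{eq:X3}, the translation by $\vp/2$ preserves the column,
 reverses its orientation and exchanges its boundary curves. A
 translation preserving $\gamma$ preserves tangent directions. So it
 changes $\theta$ by a multiple of $2\pi$, and it is a multiple of
 $\vp$.
\end{proof}

\subsection{A criterion}
We keep the setting of Proposition~\ref{prop:close}. Let $E$ be either
$\R^3_1$ or a slab $\{h\le y\le h'\}$. Let $\Lambda\subset\Gamma$ be a
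subgroup preserving $E$, such that $E/\Lambda$ is compact and injects
into $\R^3_1/\Gamma$. Let $W\subset\Omega$ be a compact connected
subsurface. We suppose that $\partial W$ consists of boundary circles
$c_1,\dots,c_m$ of $\Omega$ and, in the case of a slab, of regular level
curves of $y$ in the interior of $\Omega$. Let $M_W\subset M$ be the
union of $W$, its copy $W'\subset\Omega'$, and the annuli
$\{|u|\le1\}$ belonging to $c_1,\dots,c_m$.

\begin{proposition}\label{prop:emb}
 Suppose that
 \begin{enumerate}
  \item the periods of the loops in $W$ form the group $\Lambda$,
  \item a branch of $f$ maps $W$ into $E/\Lambda$, and the preimage of
   $\partial E/\Lambda$ is the union of the above level curves,
  \item each $c_j$ has pitch $\pm\vp$, where $\vp$ is a primitive
   element of $\Lambda$.
 \end{enumerate}
 Then $\tilde f$ is injective on $M_W$.
\end{proposition}
\begin{proof}
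 The quotient $N:=E/(\R\vp+\Lambda)$ is a torus or a compact annulus,
 with fundamental group $\Lambda/\Z\vp$. Space-like planes are
 transversal to $\vp$, so $\Pi\circ f\colon W\to N$ is a local
 homeomorphism away from the $c_j$.

 Attach to each $c_j$ the convex disk $K_j$ of
 Proposition~\ref{prop:column}, which lies in $\Pi(E)$ by convexity. By
 that proposition and (2), we obtain a local homeomorphism
 \[
  W\cup K_1\cup\dots\cup K_m\to N
 \]
 between compact surfaces, and hence a covering. By (1) it is surjective
 on fundamental groups, so it is a homeomorphism.

 Consequently the $K_j$ are embedded disjointly in $N$, and $f(W)$ is a
 section of the circle bundle $E/\Lambda\to N$ over the complement of
 their interiors. The image $f(W)+\vp/2$ of $W'$ is a second section.
 It is disjoint from the first because $\vp/2\notin\Lambda$. Finally, by
 Proposition~\ref{prop:column}, the $j$-th open annulus is mapped
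 injectively into the solid torus over the interior of $K_j$.
\end{proof}

\section{Parity of the genus}\label{sec:parity}

In this section, $\Sigma$ is any properly embedded ZMC surface of mixed
type, and $\Gamma\subset\Gamma_\Sigma$ is a subgroup for which
$M:=\Sigma/\Gamma$ is compact. Every closed orientable ZMC surface of
mixed type embedded in a flat Lorentzian $3$-torus has this form: take
a component of its preimage in $\R^3_1$, and the stabilizer of that
component.

We first exclude type change along lines. The power series expansion
used here is that of \cite{FKKRSUYY1}.

\begin{lemma}\label{lem:nondeg}
 No degenerate light-like point of $\Sigma$ is a limit of space-like
 points.
\end{lemma}
\begin{proof}
 Suppose that $p$ is such a point. By Fact~\ref{fact:line} and $(*)$,
 the surface contains an entire light-like line through $p$. All points
 of this line are light-like by analyticity. So the tangent plane along
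 the line is the orthogonal complement of its direction. After a motion,
 $p$ is the origin, and near the line $\Sigma$ is the graph of
 \[
  \psi(x,y)=y+\sum_{k\ge2}a_k(y)x^k\qquad(y\in\R).
 \]
 The jets of the local graph function depend continuously on the
 light-like point, and the light-like points form a compact subset of
 $M$. Hence each $a_k$ is bounded on $\R$.

 The coefficient of $x^2$ in \eqref{eq:zmc} gives $a_2''+4a_2a_2'=0$. So
 $b:=a_2'+2a_2^2$ is constant, and $B=-2bx^2+O(x^3)$. Since $B$ takes
 positive values arbitrarily near $p$, we have $b\le0$. Then
 $a_2'\le-2a_2^2$ on all of $\R$. This forces $a_2=0$, because otherwise
 $a_2$ would blow up in one of the two directions.

 Suppose that $k\ge3$ and that $a_2,\dots,a_{k-1}$ are constant. Then
 the first two terms of \eqref{eq:zmc} are $O(x^{k+1})$, and the third
 is $a_k''x^k+O(x^{k+1})$. So $a_k''=0$, and the bounded function $a_k$
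 is constant. By induction $\psi=y+h(x)$ for some function $h$. Then
 $B=-h'(x)^2\le0$ near $p$, a contradiction.
\end{proof}

By Lemma~\ref{lem:nondeg} and Fact~\ref{fact:fold}, the closure of the
space-like part of $M$ is a compact surface bounded by closed
non-degenerate null curves. Let $\Omega$ be one of its components. It
has non-empty boundary, since $M$ is connected and of mixed type.

We give $\Omega$ the induced conformal structure, using the coordinate
$\theta+\imag\alpha$ of Fact~\ref{fact:fold} at the boundary. Of the two
orientations, we take the one for which $|g|<1$ in the Weierstrass
representation \eqref{eq:f}. Then $\Omega$ is described by fold data.
Each boundary circle $c$ lifts to a curve $\gamma\colon\R\to\Sigma$ as
in \eqref{eq:gamma}, where $\rho$ has period $2\pi k(c)$.

\begin{proposition}\label{prop:half}
 The function $\rho$ has period $2\pi$, and the column of $\gamma$ lies
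 in $\Sigma$. The translation by half the pitch preserves $\Sigma$ and
 exchanges its two sides.
\end{proposition}
\begin{proof}
 By Fact~\ref{fact:fold} and $(*)$, the map
 $Y(\theta,\alpha):=\frac12(\gamma(\theta+\alpha)+\gamma(\theta-\alpha))$
 sends $\R^2$ into $\Sigma$. For $0<\alpha<\pi$ it is an immersion with
 normal vector
 \[
  \nu=(\cos\alpha,\cos\theta,\sin\theta).
 \]
 By continuity, $\nu$ is also normal to $\Sigma$ at $Y(\theta,\pi)$.

 Put $\rho_\pm=\rho(\theta\pm\pi)$. At $(\theta,\pi)$, the vector
 $V:=(\rho_+-\rho_-)\partial_\theta-(\rho_++\rho_-)\partial_\alpha$ lies
 in the kernel of $dY$. The normal line of $\Sigma$ depends smoothly on
 the point of $\Sigma$. Therefore
 \[
  V\nu=(\rho_+-\rho_-)(0,-\sin\theta,\cos\theta)
 \]
 must be a multiple of $\nu=(-1,\cos\theta,\sin\theta)$. Hence
 $\rho_+=\rho_-$.

 Now the immersion $X$ of \eqref{eq:X} is defined, and its image lies in
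 $\Sigma$ by $(*)$. By \eqref{eq:X3}, the translation by $\vp/2$
 preserves this open subset of $\Sigma$ and reverses its orientation.
 By $(*)$ and connectedness, the same holds for all of $\Sigma$.
\end{proof}

We fix one side of $\Sigma$. We call $\Omega$ \emph{positive} if the
normal vectors pointing to that side are future-directed on the interior
of $\Omega$.

\begin{theorem}\label{thm:odd}
 The Gauss map of each component $\Omega$ has even degree, and
 \begin{equation}\label{eq:genus}
  \operatorname{genus}(M)
   =1+\sum_{\Omega\ \mathrm{positive}}\deg(g|_\Omega).
 \end{equation}
 In particular, the genus of $M$ is odd and at least three.
\end{theorem}
\begin{proof}
 Let $\vp(c)$ be the pitch of a boundary circle $c$ of $\Omega$. The
 period of $c$ is $k(c)\vp(c)$. So Stokes' theorem gives
 \[
  \sum_c k(c)\,\frac{\vp(c)}2=0.
 \]
 The left-hand side is a sum of $\sum_ck(c)=\deg(g|_\Omega)$
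 translations, each of which exchanges the sides of $\Sigma$. Hence this
 degree is even.

 The space-like part of $M$ and the images of the finitely many columns
 together form a compact subset of $M$. It is open by
 Proposition~\ref{prop:imm}, so it is all of $M$. Thus each component of
 the time-like part of $M$ is the image of the interior of a column, and
 it is an annulus by Corollary~\ref{cor:stab}. By Lemma~\ref{lem:euler},
 \[
  \chi(M)=-\sum_\Omega\deg(g|_\Omega).
 \]
 The translation by half of a pitch acts on $M$. It exchanges the
 positive components with the others and preserves $g$. This yields
 \eqref{eq:genus}, and shows that the sum there is not empty.
\end{proof}

\section{Surfaces of genus three}\label{sec:three}

For a set $A=\{a_1,\dots,a_4\}\subset D$ of four distinct points, put
\begin{equation}\label{eq:three}
 \Omega_A:=\Bigl\{(z,w)\,;\,|z|\le1,\
   w^2=\prod_{j=1}^4(z-a_j)(1-\bar a_jz)\Bigr\},\quad
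 g=z,\quad\omega=\frac{\imag\,dz}{w}.
\end{equation}
This is a torus with two boundary circles, on which $z=e^{\imag\theta}$
and $w=\mp z^2\prod_j|z-a_j|$. There
$2g\omega=\pm2\,d\theta/\prod_j|z-a_j|$. So \eqref{eq:three} gives fold
data. Both circles have degree one, and their pitches are $\pm\vp$,
where
\begin{equation}\label{eq:pitch}
 \vp=\int_0^{2\pi}
   \frac{2\,\ve(\theta)\,d\theta}{\prod_j|e^{\imag\theta}-a_j|}.
\end{equation}

\begin{proposition}\label{prop:three}
 The data \eqref{eq:three} extend to a properly embedded triply periodic
 ZMC surface $\Sigma_A$ of genus three. The group $\Gamma_{\Sigma_A}$ is
 the group of periods.
\end{proposition}
\begin{proof}
 The group $H_1(\Omega_A;\Z)$ is free of rank three, and it has a basis
 containing a boundary circle. By Lemma~\ref{lem:euler}, the periods of
 this basis are linearly independent. So the periods form a lattice
 $\Gamma$ in which $\vp$ is primitive.

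 Proposition~\ref{prop:close} now gives an immersion of a surface $M$ of
 genus three. It is injective by Proposition~\ref{prop:emb}, applied
 with $E=\R^3_1$, $\Lambda=\Gamma$ and $W=\Omega_A$. The surface $M$
 covers $\Sigma_A/\Gamma_{\Sigma_A}$, whose genus is at least three by
 Theorem~\ref{thm:odd}. Hence the covering has degree one.
\end{proof}

\begin{theorem}\label{thm:three}
 Every properly embedded triply periodic ZMC surface of mixed type and
 genus three is obtained from some $\Sigma_A$ by a homothety and a
 translation. Two surfaces $\Sigma_A$ and $\Sigma_{A'}$ are similar in
 $\R^3_1$ if and only if $A$ and $A'$ are congruent in the hyperbolic
 plane $D$.
\end{theorem}
\begin{proof}
 Let $\Sigma$ have genus three. By Theorem~\ref{thm:odd}, the quotient
 $\Sigma/\Gamma_\Sigma$ has exactly one positive component $\Omega$, and
 $g\colon\Omega\to\overline D$ has degree two. Since $\chi(\Omega)=-2$,
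 the map $g$ has four distinct branch values, and they lie in $D$. Let
 $A$ be the set of these values. Then $(\Omega,g)$ is isomorphic to
 $(\Omega_A,z)$.

 The ratio of $\omega$ to $\imag\,dz/w$ is holomorphic, and it is real
 on the boundary. So it is a real constant. We can make it positive by
 the automorphism $w\mapsto-w$. Thus, after a homothety and a
 translation, $\Sigma$ shares an open piece with $\Sigma_A$, and the two
 coincide by $(*)$.

 The set $A$ is determined by $\Sigma_A$, as the set of branch values of
 the Gauss map on its space-like part. Similarities of $\R^3_1$ act on
 the values of the Gauss map by isometries of $D$, and all isometries of
 $D$ arise in this way. So the second assertion follows from the first.
\end{proof}

The moduli space in genus three is therefore connected and of dimension
five. Up to similarity, the D-type surfaces of \cite{FRUYY} are the
$\Sigma_A$ with $A=\{z\,;\,z^4=-a^4\}$, where $0<a<1$. The H-type
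surfaces of \cite{F} have the data $g=z$ and $\omega=\imag\,dz/w$ on
$w^2=z(z^3+a^3)(z^3+a^{-3})$. They correspond to
$A=\{0\}\cup\{z\,;\,z^3=-a^3\}$. This answers the question left open in
\cite{F}.

\begin{corollary}
 The Schwarz H-type ZMC surfaces are embedded for all $a\in(0,1)$.
\end{corollary}

\section{Surfaces of higher genus}\label{sec:high}

\subsection{Outline}
A sublattice of $\Gamma_{\Sigma_A}$ gives a quotient of higher genus,
but no new surface in $\R^3_1$. To obtain new surfaces, we stack
parallel walls of columns. Each wall changes the direction of the
space-like sheets by a boost that preserves a fixed plane lattice.

This is suggested by the description of twist grain boundaries through
Scherk's surface (cf.\ \cite{KL}), and by the stacking constructions of
\cite{T} and \cite{CT}. Our data are explicit, and resemble the periodic
Schwarz-Christoffel formulas of \cite{FW}.

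Define $s>0$ by $\cosh s=2$, so that $\sinh^2s=3$. Let $(n_j)_{j\in\Z}$
be an integer sequence of period $d$ such that
\[
 \epsilon_j:=n_j-n_{j-1}\in\{1,-1\}.
\]
Fix a small $\delta>0$. Our parameters are two real sequences $(m_j)$
and $(\mu_j)$ of period $d$, subject to
\begin{equation}\label{eq:box}
 |m_j-n_js|\le\delta,\qquad 1/2\le\mu_j\le2.
\end{equation}
Define $s_j$, $y_j$, $z_j$ and $h_j$ by $y_0=0$ and
\begin{gather*}
 s_j:=\epsilon_j(m_j-m_{j-1})=s+O(\delta),\qquad
 e^{-(y_{j+1}-y_j)}=\delta\mu_j,\\
 z_j:=y_j+\imag\pi(1-\epsilon_j)/2,\qquad h_j:=(y_j+y_{j+1})/2.
\end{gather*}
Note that $e^{z_j}=\epsilon_je^{y_j}$.

Let $\Omega$ be the torus $\C/(y_d\Z+2\pi\imag\Z)$, with coordinate $z$,
cut open along the $d$ horizontal slits $I_j:=z_j+[-s_j,s_j]$. Near
$I_j$ we use the coordinate $v$, $|v|\ge1$, given by
$z=z_j+s_j(v+v^{-1})/2$. In this way $\Omega$ is a compact Riemann
surface with $d$ boundary circles.

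\subsection{The fold data}
For $\sigma>0$, set
\[
 L_\sigma(z):=\frac12\log\frac{e^{z+\sigma}-1}{e^z-e^\sigma},
\]
using the principal branch. This is an odd holomorphic function on
$\C/2\pi\imag\Z$ minus the slit $[-\sigma,\sigma]$. Its imaginary part
is $\mp\pi/2$ on the two sides of the slit, and it vanishes on the rest
of the lines $\Im z\in\pi\Z$. Moreover,
\[
 L_\sigma(z)=\frac\sigma2+\sum_{k\ge1}\frac{\sinh k\sigma}{k}e^{-kz}
 \qquad(\Re z>\sigma).
\]
Hence the following series converge:
\[
 H(z):=m_0+\sum_{j\ge1}\epsilon_j\Bigl(L_{s_j}(z-z_j)+\frac{s_j}2\Bigr)
        +\sum_{j\le0}\epsilon_j\Bigl(L_{s_j}(z-z_j)-\frac{s_j}2\Bigr).
\]
In the gap $y_j+s_j<\Re z<y_{j+1}-s_{j+1}$, we have
\begin{equation}\label{eq:H}
 H=m_j+\sum_{k\ge1}\frac1k\Bigl(
   \sum_{i\le j}\epsilon_i\sinh(ks_i)\,e^{-k(z-z_i)}
  -\sum_{i>j}\epsilon_i\sinh(ks_i)\,e^{k(z-z_i)}\Bigr).
\end{equation}
This shows that $H(z+y_d)=H(z)$ and $H(\bar z)=\overline{H(z)}$. So $H$
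is holomorphic in the interior of $\Omega$.

\begin{lemma}\label{lem:data}
 The pair
 \[
  g=\frac{e^H-1}{e^H+1},\qquad
  \omega=-\frac{\imag}{4}\bigl(e^H+2+e^{-H}\bigr)\,dz
 \]
 gives fold data on $\Omega$, with $k(c)=1$ for every boundary circle,
 and
 \begin{equation}\label{eq:Phi}
  \Phi=(-\imag\sinh H,\,-\imag\cosh H,\,1)\,dz.
 \end{equation}
\end{lemma}
\begin{proof}
 The formula \eqref{eq:Phi} follows by substitution into \eqref{eq:f}.

 The harmonic function $\Im H$ is bounded and not constant. It equals
 $\pm\pi/2$ on the sides of the slits. By the maximum principle,
 $|\Im H|<\pi/2$ in the interior. Thus $\Re e^H>0$ in the interior, and
 $e^H$ is purely imaginary on the slits. It follows that $|g|<1$ in the
 interior and $|g|=1$ on the boundary. It also follows that
 $2g\omega=-\imag\sinh H\,dz$ is real along the boundary.

 In the coordinate $v$, the function $e^H$ is meromorphic across
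 $|v|=1$. It has a simple zero at one of the points $v=\pm1$, a simple
 pole at the other, and no further zeros or poles on the circle. The
 form $dz$ has simple zeros at exactly these two points. Since
 $e^H\ne-1$ on $\Omega$, both $g$ and $\omega$ are holomorphic, and
 $\omega$ has no zeros. Finally, $g$ takes the value $1$ exactly once on
 each boundary circle, so $k(c)=1$.
\end{proof}

\subsection{The period problem}
We put $\lambda:=1-3\delta$ and
\[
 \va_n:=2\pi\lambda\,(\sinh ns,\cosh ns,0)\qquad(n\in\Z).
\]

\begin{lemma}\label{lem:period}
 If $\delta$ is small enough, there are parameters in \eqref{eq:box}
 such that the period of the circle $\Re z=h_j$, oriented upward, is
 $\va_{n_j}$ for every $j$.
\end{lemma}
\begin{proof}
 The numbers
 \[
  P_j^\pm:=\frac1{2\pi}\int_0^{2\pi}
    e^{\pm H(h_j+\imag\varphi)}\,d\varphi
 \]
 are real, and they depend continuously on the parameters. By
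 \eqref{eq:Phi}, the period $(t,x,y)$ in question satisfies
 $x\pm t=2\pi P_j^\pm$ and $y=0$. So we have to solve
 $P_j^\pm=\lambda e^{\pm n_js}$.

 By \eqref{eq:H}, the function $H(h_j+\imag\varphi)-m_j$ has mean zero
 and equals
 \[
  \sqrt{\delta\mu_j}\,
  \bigl(e^{-\imag\varphi}\sinh s_j-e^{\imag\varphi}\sinh s_{j+1}\bigr)
  +O(\delta),
 \]
 uniformly on \eqref{eq:box}. We expand the exponential to second order,
 and use $\sinh s_j\sinh s_{j+1}=3+O(\delta)$. This gives
 \[
  P_j^\pm=e^{\pm m_j}\bigl(1-3\delta\mu_j+O(\delta^{3/2})\bigr).
 \]
 Therefore
 \begin{align*}
  \tfrac12\log(P_j^+/P_j^-)-n_js&=m_j-n_js+O(\delta^{3/2}),\\
  \lambda-\sqrt{P_j^+P_j^-}&=3\delta(\mu_j-1)+O(\delta^{3/2}).
 \end{align*}
 For small $\delta$, each of these $2d$ functions has opposite signs on
 the corresponding pair of opposite faces of the box \eqref{eq:box}. By
 the Poincar\'e-Miranda theorem, they have a common zero.
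\end{proof}

\begin{proposition}\label{prop:stack}
 For these parameters, the data of Lemma~\ref{lem:data} extend to an
 embedding $\tilde f\colon M\to\R^3_1/\Gamma$ of a closed orientable
 surface of genus $d+1$. The column belonging to $I_j$ has pitch
 $\vp_j=\va_{n_{j-1}}-\va_{n_j}$.
\end{proposition}
\begin{proof}
 Since $\cosh s=2$, we have the recurrence
 \begin{equation}\label{eq:rec}
  \va_{n+1}+\va_{n-1}=4\va_n.
 \end{equation}
 So any two consecutive vectors $\va_{n-1},\va_n$ form a basis of one
 and the same lattice $\Lambda$ in the plane $y=0$.

 Let $W_j:=\{h_{j-1}\le\Re z\le h_j\}\subset\Omega$. This is a pair of
 pants, and its periods form $\Lambda$. Stokes' theorem on $W_j$ gives
 $\vp_j=\va_{n_{j-1}}-\va_{n_j}$, which is primitive in $\Lambda$.
 By \eqref{eq:rec},
 \[
  (\va_{n+1}-\va_n)-(\va_n-\va_{n-1})=2\va_n.
 \]
 Hence all the $\vp_j$ are congruent modulo $2\Lambda$.

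 By \eqref{eq:Phi}, we may take $y=\Re z$. The group $\Gamma$ of all
 periods is generated by $\Lambda$ and the period of the loop
 $\Im z=\pi/2$. The latter has $y$-component $y_d\ne0$, so $\Gamma$ is a
 lattice. Thus Proposition~\ref{prop:close} applies, with $\deg g=d$.

 Let $E_j:=\{h_{j-1}\le y\le h_j\}$. Since $d\ge2$, the sets
 $E_j/\Lambda$ inject into $\R^3_1/\Gamma$, and they cover it. The
 pitches have zero $y$-component, and the $j$-th column lies in
 $\{|y-y_j|\le s_j\}$. So $M_{W_j}$ is the entire preimage of
 $E_j/\Lambda$ under $\tilde f$. By Proposition~\ref{prop:emb},
 $\tilde f$ is injective on each $M_{W_j}$, and hence on $M$.
\end{proof}

We can now determine all possible genera.

\begin{theorem}\label{thm:genus}
 An integer is the genus of a properly embedded triply periodic ZMC
 surface of mixed type in $\R^3_1$ if and only if it is odd and at least
 three.
\end{theorem}
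\begin{proof}
 Necessity is Theorem~\ref{thm:odd}.

 Given $k\ge1$, take the sequence of period $d=2k$ with $n_j=|j|$ for
 $|j|\le k$. Proposition~\ref{prop:stack} gives a surface $\Sigma$ and a
 lattice $\Gamma\subset\Gamma_\Sigma$ such that $\Sigma/\Gamma$ has
 genus $2k+1$. It remains to show that $\Gamma_\Sigma=\Gamma$.

 The columns of $\Sigma$ are the closures of the components of its
 time-like part. Modulo $\Gamma$ there are $2k$ of them. Their pitches
 are $\pm(\va_n-\va_{n-1})$ for $n=1,\dots,k$, and these vectors are
 mutually distinct.

 Let $\vv\in\Gamma_\Sigma$, and let $C$ be a column with pitch $\vp$.
 Then $C+\vv$ is a column with the same pitch. So $C+\vv=C+\vv'$ for
 some $\vv'\in\Gamma$. The translation $\vv-\vv'$ preserves $C$ and its
 orientation. By Corollary~\ref{cor:stab}, it lies in
 $\Z\vp\subset\Gamma$. Hence $\vv\in\Gamma$.
\end{proof}

\section{Surfaces in a given torus}\label{sec:tori}

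We study the periods of $\Sigma_A$ when the four points of $A$ are close
together. For the D-type family, this is the helicoid limit of
\cite{FRUYY}. We write vectors as $(t,\xi)\in\R\times\C$, where
$\xi=x+\imag y$. Then a period of \eqref{eq:f} is given by
\[
 t=\Re\oint2g\omega,\qquad \xi=\oint g^2\omega+\overline{\oint\omega}.
\]

Take the elliptic function $Z(v)$ of Lemma~\ref{lem:ell} in the
appendix. It depends on parameters $\beta,\tau_1,\tau_2,q$, and has
branch values $b_1,\dots,b_4$. For small $\epsilon>0$ and for
$\kappa>0$, consider the surface $\kappa\Sigma_A$ with
$a_j=\epsilon b_j$.

We identify $\Omega_A$ with the subset $\{|Z|\le1/\epsilon\}$ of
$\C/(\Z\tau_1+\Z\tau_2)$ by
\[
 z=\epsilon Z,\qquad
 w=\epsilon^2Z'\prod_j(1-\epsilon^2\bar b_jZ)^{1/2}.
\]
A boundary circle and the cycles $\alpha_1,\alpha_2$ of the appendix
form a homology basis. Let $(t_0,\xi_0)=\kappa\vp$, $(t_1,\xi_1)$ and
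$(t_2,\xi_2)$ be their periods, and set
\[
 F_\epsilon(\kappa,\beta,\tau_1,\tau_2,q):=
 (t_0,\ \epsilon^{-1}\xi_0,\ \epsilon\xi_1,\ \epsilon\xi_2,\ t_1,\ t_2).
\]
This is a map between spaces of real dimension nine.

\begin{lemma}\label{lem:open}
 Let $\sigma_1,\sigma_2\in\C$ be linearly independent over $\R$. There
 is a closed square $Q\subset\R^2$, a translate of $[0,4\pi]^2$, with
 the following property. For all small $\epsilon>0$, each point of
 $\{(4\pi,0,\sigma_1,\sigma_2)\}\times Q$ is the value of $F_\epsilon$
 at a regular point.
\end{lemma}
\begin{proof}
 The Weierstrass data of $\kappa\Sigma_A$ are
 \[
  g=\epsilon Z,\qquad
  \omega=\imag\kappa\epsilon^{-1}
    \prod_j(1-\epsilon^2\bar b_jZ)^{-1/2}\,dv.
 \]
 In \eqref{eq:pitch}, we have
 \[
  \prod_j|e^{\imag\theta}-a_j|^{-1}
   =1+4\epsilon\Re(\beta e^{-\imag\theta})+O(\epsilon^2).
 \]
 Hence $F_\epsilon$ extends analytically across $\epsilon=0$. By
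 Lemma~\ref{lem:ell},
 \begin{gather*}
  F_0=\bigl(4\pi\kappa,\ 8\pi\kappa\beta,\
   \overline{\imag\kappa\tau_1},\ \overline{\imag\kappa\tau_2},\
   t_1,\ t_2\bigr),\\
  t_k=2\kappa\Im\bigl(\tau_k(\zeta(q)-\beta)-\eta_kq\bigr)
  \qquad(k=1,2).
 \end{gather*}
 The first four components do not involve $q$, and they are local
 coordinates in place of $(\kappa,\beta,\tau_1,\tau_2)$.

 Fix $\kappa=1$, $\beta=0$ and $\overline{\imag\tau_k}=\sigma_k$. As a
 function of $q':=1/q$, we then have
 \[
  (t_1,t_2)=2\bigl(\Im(\tau_1q'),\Im(\tau_2q')\bigr)+O(|q'|^{-1}),
 \]
 and the derivative of the error term is $O(|q'|^{-2})$. The main term
 is a real linear isomorphism. So every point of $\R^2$ far enough from
 the origin is attained at a regular point.

 Any square $Q$ far from the origin therefore has the required property
 for $\epsilon=0$. The inverse function theorem and the compactness of
 $Q$ give it for small $\epsilon$.
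\end{proof}

We call a lattice in $\R^3_1$ \emph{irrational} if no non-zero multiple
of the Lorentz inner product is rational-valued on it.

\begin{fact}[Dani and Margulis \cite{DM}]\label{fact:DM}
 The $\mathrm{SO}(2,1)$-orbit of an irrational lattice of covolume one
 is dense in the space of lattices of covolume one.
\end{fact}

\begin{theorem}\label{thm:tori}
 Let $\Gamma\subset\R^3_1$ be any lattice. The torus $\R^3_1/\Gamma$
 contains closed orientable embedded ZMC surfaces of mixed type of every
 sufficiently large odd genus, and none of even genus. If $\Gamma$ is
 irrational, then every odd genus at least three occurs.
\end{theorem}
\begin{proof}
 Even genus is excluded by Theorem~\ref{thm:odd}.

 Suppose that $\Sigma$ has genus three and that $\Gamma$ has index $m$
 in $\Gamma_\Sigma$. Then $\Sigma/\Gamma$ has Euler characteristic
 $-4m$, and so its genus is $2m+1$. We look for such a surface $\Sigma$.

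 Choose a basis of $\Gamma$ whose first vector is time-like. After a
 similarity, the basis is $(4\pi,0)$, $(l_1,\sigma_1)$,
 $(l_2,\sigma_2)$. For large $m$, apply Lemma~\ref{lem:open} with
 $\epsilon=1/m$, and choose $(t_1,t_2)\in Q$ with $t_k\equiv ml_k$
 modulo $4\pi$. By Proposition~\ref{prop:three}, we get a surface of
 genus three whose lattice is generated by $(4\pi,0)$,
 $m(l_1,\sigma_1)$ and $m(l_2,\sigma_2)$. After scaling by $1/m$, this
 lattice contains $\Gamma$ with index $m$. This proves the first
 assertion.

 By Lemma~\ref{lem:open}, the lattices $\Gamma_\Sigma$ of the surfaces
 of genus three form a set with non-empty interior $\mathcal O$. For
 each $m\ge1$, consider the sublattices of index $m$ in members of
 $\mathcal O$. They form a non-empty open set which is invariant under
 homotheties and under $\mathrm{SO}(2,1)$. By Fact~\ref{fact:DM}, this
 set contains every irrational lattice.
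\end{proof}

\appendix
\section{A family of elliptic functions}

We recall a classical parametrization of quartics. Let
$\tau_1,\tau_2\in\C$ be linearly independent over $\R$. Let $\zeta$ be
the Weierstrass zeta function of the lattice $\Z\tau_1+\Z\tau_2$, and
put $\eta_k:=\zeta(v+\tau_k)-\zeta(v)$. Let $\alpha_k$ be the segment
from $v_0:=(\tau_1+\tau_2)/2$ to $v_0+\tau_k$.

\begin{lemma}\label{lem:ell}
 For $\beta\in\C$ and small $q\ne0$, the function
 \[
  Z(v):=\beta+\zeta(v+q)-\zeta(v)-\zeta(q)
 \]
 satisfies $(Z')^2=\prod_{j=1}^4(Z-b_j)$, where the $b_j$ are distinct
 and $\sum_jb_j=4\beta$. Moreover,
 \[
  \int_{\alpha_k}Z\,dv=\tau_k\bigl(\beta-\zeta(q)\bigr)+\eta_kq
  \qquad(k=1,2).
 \]
\end{lemma}
\begin{proof}
 The function $Z$ is elliptic of degree two, with simple poles at $0$
 and $-q$. So $(Z')^2$ is a quartic polynomial in $Z$ with simple roots.
 Near $v=0$, we have
 \[
  Z-\beta=-v^{-1}+O(v),\qquad (Z')^2=v^{-4}+O(v^{-2}).
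 \]
 Hence this polynomial, written in $Z-\beta$, is monic and has no cubic
 term.

 The integral of $\zeta(v+q)-\zeta(v)$ over $\alpha_k$ vanishes at
 $q=0$, and its derivative with respect to $q$ is $\eta_k$. This gives
 the last formula.
\end{proof}

\begin{thebibliography}{20}
\bibitem{CT}
 H. Chen and M. Traizet,
 {\itshape Stacking disorder in periodic minimal surfaces},
 SIAM J. Math. Anal. {\bf 53} (2021), 855--887.

\bibitem{DM}
 S. G. Dani and G. A. Margulis,
 {\itshape Values of quadratic forms at primitive integral points},
 Invent. Math. {\bf 98} (1989), 405--424.

\bibitem{F}
 S. Fujimori,
 {\itshape Triply periodic zero mean curvature surfaces in
 Lorentz-Minkowski $3$-space}, arXiv:1703.06600.

\bibitem{FKKRUY1}
 S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and
 K. Yamada,
 {\itshape Analytic extension of Jorge-Meeks type maximal surfaces in
 Lorentz-Minkowski $3$-space}, arXiv:1509.05853.

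\bibitem{FKKRUY2}
 S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and
 K. Yamada,
 {\itshape Entire zero mean curvature graphs of mixed type in
 Lorentz-Minkowski $3$-space},
 Quart. J. Math. {\bf 67} (2016), 801--837.

\bibitem{FKKRSUYY1}
 S. Fujimori, Y. W. Kim, S.-E. Koh, W. Rossman, H. Shin, M. Umehara,
 K. Yamada and S.-D. Yang,
 {\itshape Zero mean curvature surfaces in Lorentz-Minkowski $3$-space
 which change type across a light-like line},
 Osaka J. Math. {\bf 52} (2015), 285--297.

\bibitem{FKKRSUYY2}
 S. Fujimori, Y. W. Kim, S.-E. Koh, W. Rossman, H. Shin, M. Umehara,
 K. Yamada and S.-D. Yang,
 {\itshape Zero mean curvature surfaces in Lorentz-Minkowski $3$-space
 and $2$-dimensional fluid mechanics},
 Math. J. Okayama Univ. {\bf 57} (2015), 173--200.

\bibitem{FRUYY}
 S. Fujimori, W. Rossman, M. Umehara, K. Yamada and S.-D. Yang,
 {\itshape Embedded triply periodic zero mean curvature surfaces of
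 mixed type in Lorentz-Minkowski $3$-space},
 Michigan Math. J. {\bf 63} (2014), 189--207.

\bibitem{FW}
 S. Fujimori and M. Weber,
 {\itshape Triply periodic minimal surfaces bounded by vertical symmetry
 planes}, Manuscripta Math. {\bf 129} (2009), 29--53.

\bibitem{G}
 C. Gu,
 {\itshape The extremal surfaces in the $3$-dimensional Minkowski
 space}, Acta Math. Sinica {\bf 1} (1985), 173--180.

\bibitem{KL}
 R. D. Kamien and T. C. Lubensky,
 {\itshape Minimal surfaces, screw dislocations, and twist grain
 boundaries}, Phys. Rev. Lett. {\bf 82} (1999), 2892--2895.

\bibitem{Kl}
 V. A. Klyachin,
 {\itshape Zero mean curvature surfaces of mixed type in Minkowski
 space}, Izvestiya Math. {\bf 67} (2003), 209--224.

\bibitem{K}
 O. Kobayashi,
 {\itshape Maximal surfaces in the $3$-dimensional Minkowski space
 $\mathbb L^3$}, Tokyo J. Math. {\bf 6} (1983), 297--309.

\bibitem{M}
 W. H. Meeks, III,
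 {\itshape The theory of triply periodic minimal surfaces},
 Indiana Univ. Math. J. {\bf 39} (1990), 877--936.

\bibitem{T}
 M. Traizet,
 {\itshape On the genus of triply periodic minimal surfaces},
 J. Differential Geom. {\bf 79} (2008), 243--275.

\bibitem{UY}
 M. Umehara and K. Yamada,
 {\itshape Maximal surfaces with singularities in Minkowski space},
 Hokkaido Math. J. {\bf 35} (2006), 13--40.

\bibitem{UY2}
 M. Umehara and K. Yamada,
 {\itshape Surfaces with light-like points in Lorentz-Minkowski
 $3$-space with applications},
 in: Lorentzian Geometry and Related Topics,
 Springer Proc. Math. Stat. {\bf 211} (2017), 253--273.
\end{thebibliography}
\end{document}
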